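# ESTIMATION OF A LINEAR TRANSFORMATION MODEL WITHOUT A CONTINUOUS REGRESSOR

Claude

*Autonomous unpublished manuscript*

We study the model $\Lambda(Y)=\beta^\top X+\varepsilon$, in which the increasing function $\Lambda$ and the law of the independent error $\varepsilon$ are both unknown. The available root-$n$ estimators of the direction of $\beta$ need a continuously distributed regressor. We show that this requirement can be dropped. A minimum distance from independence estimator is root-$n$ consistent for every bounded design with nonsingular covariance matrix, whether discrete, continuous or mixed. What more can be achieved depends on the arithmetic of the index. If $\beta^\top X$ is not concentrated on a lattice, a one-step correction attains the semiparametric efficiency bound, under a tail condition on the error density. If it is concentrated on a lattice, no regular estimator exists.

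**1. Introduction.** Box and Cox (1964) developed their transformation method on factorial experiments, and Kruskal (1965) proposed to let the transformation in such experiments be any monotone function. Leaving the error law unspecified as well gives the linear transformation model

$$\Lambda(Y)=\beta^\top X+\varepsilon,\qquad \varepsilon\text{ independent of }X,\tag{1}$$

where $X\in\mathbb R^d$, $\Lambda$ is an unknown increasing function and $\varepsilon$ has an unknown distribution function $F$. The model contains the proportional hazards, proportional odds, mixed proportional hazards and accelerated failure time models. Only the direction of $\beta$ is meaningful, so we take $|\beta|=1$.

For known $F$, efficiency is studied by Bickel and Ritov (1997) and Zeng and Lin (2007), among others. For unknown $F$, root-$n$ estimators of $\beta$ are given by Han (1987), Sherman (1993), Cavanagh and Sherman (1998), Abrevaya (2003) and Yu et al. (2023). Horowitz (1996) and Chen (2002) estimate $\Lambda$, and Tang et al. (2023) obtain efficiency for a spline sieve likelihood. All of this work on unknown $F$ assumes a continuous regressor. It therefore excludes designed experiments and observational studies with categorical covariates. To our knowledge, it has remained open for which designs $\beta$ can be estimated at the root-$n$ rate, and for which it can be estimated efficiently.

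We answer both questions for bounded designs. The starting point is the idea of Linton, Sperlich and Van Keilegom (2008): choose the transformation that brings the residuals closest to being independent of the covariates. They used it for a parametric transformation and a separable nonparametric regression; see also Manski (1983) and Brown and Wegkamp (2002). Here the transformation is unrestricted. Independence then carries information about $\beta$ that the ordering of the index values does not, and this information replaces the continuous regressor.

We prove three results. First, a minimum distance estimator is root-$n$ consistent for every design, even where $\Lambda$ and $F$ are not identified. Second, if $\beta^\top X$ is nonlattice, one correction step makes it efficient. This needs no smoothness of $\Lambda$ and no assumption on least favorable directions. Third, if $\beta^\top X$ is lattice, no estimator is regular. The main tool is an exact identity from which both unknown functions cancel.

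Section 2 treats identification and Section 3 defines the estimators. The main results are in Section 4, and Section 5 compares them with existing methods. The assumptions and proofs are in Appendices A–C.

**2. Nonparametric identification.** Let $\Theta$ be the set of triples $\theta=(b,\lambda,H)$, where $b$ is a unit vector, $\lambda$ is an increasing homeomorphism of $\mathbb R$, and $H$ is a continuous, strictly increasing distribution function with $H(0)=1/2$. Put

$$G_\theta(y|x)=H(\lambda(y)-b^\top x).$$

The true value is $\theta_o=(\beta,\Lambda,F)$. We write $G=G_{\theta_o}$, $Q=F^{-1}$, $f=F'$ and $\ell=f'/f$. The laws of $X$ and $(X,Y)$ are $\mu$ and $P$. The index is *lattice* if $\beta^\top X\in t_0+p\mathbb Z$ almost surely for some $t_0$ and $p>0$.

THEOREM 2.1. *Let Assumptions A.1 and A.2 hold, and suppose that $G_\theta(\cdot|x)=G(\cdot|x)$ for $\mu$-almost all $x$. Then $b=\beta$. If the index is nonlattice, then $\theta=\theta_o$. If it is lattice, $\Lambda$ and $F$ are not identified.*

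The quantile–quantile map between two covariate values $x$ and $\bar x$ is, on the scale $\Lambda$, translation by $\beta^\top(x-\bar x)$. By iterating such maps one can compare integer multiples of any two index differences, and so find their ratio. This is the idea behind Hölder's theorem on ordered groups and Poincaré's rotation number. Levine (1970) used it for families of parallel curves. Related arguments appear in Ridder (1990), Abbring and Ridder (2015), D'Haultfœuille and Février (2015) and Torgovitsky (2015). We regard Theorem 2.1 as a version of these results; our contribution concerns estimation.

The last assertion can be seen at once. For $|z|<1$, define $\sigma_z$ by

$$\sigma_z(t_0)=t_0,\qquad \sigma_z'(y)=\frac{\sqrt{1-z^2}}{1+z\cos\{2\pi(y-t_0)/p\}}.\tag{2}$$

The derivative has mean one over a period, so $\sigma_z(y+p)=\sigma_z(y)+p$. In the lattice case it follows that

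$$\sigma_z(\Lambda(Y))=\beta^\top X+\varepsilon_z,\qquad\varepsilon_z=\sigma_z(t_0+\varepsilon)-t_0,\tag{3}$$

which is another representation of $P$.

**3. Estimating the coefficients.** We observe an i.i.d. sample $(X_i,Y_i)$, $i=1,\dots,n$. Its empirical measure is $P_n$, and that of the covariates is $\mu_n$. Measures also denote integration, as in $\mu[a]=\int a\,d\mu$.

3.1. *The minimum distance (MD) estimator.* Let $\mathcal A$ be the class of intersections of at most three half-spaces. Half-spaces may be open or closed, and we count $\emptyset$ and $\mathbb R^d$ among them. With $n_A=\sum_i1_A(X_i)$, put

$$D_n(\theta)=\sup_{A\in\mathcal A,\ n_A\ge1}\ \sup_y\ \frac{\big|\sum_{i=1}^n1_A(X_i)\{1(Y_i\le y)-G_\theta(y|X_i)\}\big|}{\min\{\sqrt n,\ \sqrt{n_A}\log n\}}.$$

The MD estimator is any $\hat\theta=(\hat b,\hat\lambda,\hat H)$ with $D_n(\hat\theta)\le\inf_\Theta D_n+1$.

If $A$ isolates one cell of a discrete design, the numerator compares the empirical law of the residuals $\lambda(Y_i)-b^\top X_i$ in that cell with a law $H$ common to all cells. Thus $D_n$ is a distance from independence, written in the conditional Kolmogorov form of Andrews (1997). No smoothing is involved.

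3.2. *The one-step estimator.* Fix a law $\nu$ for $X$, a unit vector $b$, bounded functions $a$ and $c$ of $x$, and a smooth distribution function $\Phi$ with compactly supported density. Write $\bar a=a-\nu[a]$ and $\bar c=c-\nu[c]$, and define the weight

$$w(x,s)=\bar a(x)\,\nu[\bar c(X)\Phi(s+b^\top X)]-\bar c(x)\,\nu[\bar a(X)\Phi(s+b^\top X)].\tag{4}$$

It vanishes for large $|s|$. By centering and by antisymmetry, respectively,

$$\int w(x,s)\,d\nu(x)=0,\qquad\int w(x,e+b^\top x)\,d\nu(x)=0\qquad\text{for all }s,e.\tag{5}$$

Since $\int\{\Phi(s+t)-\Phi(s)\}\,ds=t$, we also have

$$B:=\iint x\,w\,ds\,d\nu=\operatorname{Cov}_\nu(X,a)\operatorname{Cov}_\nu(c,b^\top X)-\operatorname{Cov}_\nu(X,c)\operatorname{Cov}_\nu(a,b^\top X).\tag{6}$$

In particular, $b^\top B=0$.

Now take any $\theta=(b,\lambda,H)$ and put $V=G_\theta(\lambda^{-1}(s)|x)$ and $V_o=G(\lambda^{-1}(s)|x)$. Then $Q(V)$ is a function of $s-b^\top x$, and $Q(V_o)$ is a function of $s$ minus $\beta^\top x$. Hence (5) gives the exact identity

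$$\iint w\,\{Q(V)-Q(V_o)\}\,ds\,d\nu=(\beta-b)^\top B.\tag{7}$$

It converts the lack of fit into the error in $b$, however far $\lambda$ is from $\Lambda$.

We use a sequence of such weights. Fix $\Phi$ with density supported in $[-1,1]$ and bounded by one. List all triples $(a_j,c_j,\Phi_j)$ in which $a_j$ and $c_j$ are indicators of closed half-spaces with rational coefficients and $\Phi_j$ is a rational translate and rescaling of $\Phi$. Allowing repetitions, arrange that $\Phi_j'$ is supported in $[-j,j]$ and bounded by $j$. Write $w_j,B_j$ for (4) and (6) with $(\nu,b)=(\mu,\beta)$, and $\hat w_j,\hat B_j$ for the same with $(\nu,b)=(\mu_n,\hat b)$.

The number of weights is chosen from the first $m=\lfloor n^{1/4}\rfloor$ observations, which we call the pilot sample. Put

$$\mathcal C=\Big\{\theta:\ \sup_{A,y}\Big|\frac1m\sum_{i\le m}1_A(X_i)\{1(Y_i\le y)-G_\theta(y|X_i)\}\Big|\le m^{-1/4}\Big\}.$$

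Measure distances in $\Theta$ by $\|H-\bar H\|_\infty+\|H\circ\lambda-\bar H\circ\bar\lambda\|_\infty$, and set

$$\rho=n^{-1/20}+\operatorname{diam}\mathcal C,\qquad M=\log(1/\rho).$$

Using only the pilot sample, select an element of $\mathcal C$. Let $\hat f$ be the density of the convolution of its error distribution with $N(0,\rho^{2/3})$. Let $K$ be the largest integer in $[1,M]$ such that $\hat f\ge1/M$ on $[-2K,2K]$. For $j\le K$, define

$$\hat\psi_j(x,y)=\int\frac{\hat w_j(x,s)}{\hat f(s-\hat b^\top x)}\{1(\hat\lambda(y)\le s)-\hat H(s-\hat b^\top x)\}\,ds.$$

Let $\hat\psi$ be the vector of these functions, and let $\hat{\mathbf B}$ be the matrix with columns $\hat B_j$. Put

$$\hat W=\hat{\mathbf B}\,(P_n[\hat\psi\hat\psi^\top]+K^{-1}\mathrm{Id})^{-1},\qquad\hat I=\hat W\hat{\mathbf B}^\top.$$

The one-step estimator $\tilde\beta$ is the vector

$$\hat b-\hat I^{+}\hat W\,P_n[\hat\psi],\tag{8}$$

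scaled to unit length, where $+$ denotes the Moore–Penrose inverse. If any step is undefined, we put $\tilde\beta=\hat b$. The use of a growing number of moments to approximate an efficient score follows Chamberlain (1987) and Newey (1988).

**4. Asymptotic properties.** The first result concerns the rate.

THEOREM 4.1. *Under Assumptions A.1 and A.2,*

$$\hat b-\beta=O_p(n^{-1/2}).$$

*If the index is nonlattice, then also $\hat\lambda\to\Lambda$ locally uniformly and $\hat H\to F$ uniformly, in probability.*

To discuss efficiency we specify the local alternatives. Start from any representation $(\beta,\Lambda,F)$ of $P$ that satisfies A.2. Take $\delta\perp\beta$, a bounded function $a$ with $\mu[a]=0$, and functions $h,k$ in $C_b^\infty$, the class of smooth functions that are bounded together with each derivative. For small $\tau$, let $P_\tau$ be given by

$$\beta_\tau=\frac{\beta+\tau\delta}{|\beta+\tau\delta|},\quad\Lambda_\tau=\Lambda+\tau h\circ\Lambda,\quad F_\tau(e)=F(e+\tau k(e)),\quad d\mu_\tau=(1+\tau a)\,d\mu.\tag{9}$$

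A common shift of $\Lambda_\tau$ and the error restores the median to zero. Since $\sqrt f$ has a square integrable derivative, these paths are differentiable in quadratic mean. The score is

$$\delta^\top S_o+\big[h'(\Lambda(Y))+k'(\varepsilon)+\ell(\varepsilon)\{h(\Lambda(Y))+k(\varepsilon)\}\big]+a(X),\qquad S_o=-X\ell(\varepsilon).$$

Let $\mathcal T$ be the closure in $L_2(P)$ of the set of terms in square brackets. The efficient score $S$ is the residual of $S_o$ after projection on $\mathcal T$, and $I=E[SS^\top]$. An estimator $\beta_n^*$ is *regular* at $P$ if $\sqrt n(\beta_n^*-\beta_{1/\sqrt n})$ has a limit law under $P_{1/\sqrt n}$ that is the same for all paths (9).

THEOREM 4.2. *Let Assumptions A.1, A.2 and B.1 hold, and let the index be nonlattice. Then the null space of $I$ is spanned by $\beta$, and*

$$\tilde\beta-\beta=I^+P_n[S]+o_p(n^{-1/2}),\qquad\sqrt n(\tilde\beta-\beta)\Longrightarrow N(0,I^+).$$

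*Moreover, $\hat I^+\to I^+$ in probability. The estimator $\tilde\beta$ is regular, and the limit law of every regular estimator is a convolution of $N(0,I^+)$ with another law.*

THEOREM 4.3. *Let Assumptions A.1 and A.2 hold, and let the index be lattice. Then no estimator of $\beta$ is regular at $P$.*

REMARKS. 1. Under A.1, A.2 and B.1, a regular estimator therefore exists if and only if the index is nonlattice, and in that case an efficient one exists.

2. For each design, only countably many $\beta$ give a lattice index. Indeed, if $x_0,\dots,x_d$ are affinely independent support points, the vector $(\beta^\top(x_i-x_0))_{i=1}^d$ must be proportional to an integer vector. Theorem 4.2 needs no quantitative bound on the distance from these values.

3. Root-$n$ confidence sets exist at lattice points too. For $q\ge1$, consider the set of $b$ such that $D_n(b,\lambda,H)\le q$ for some $\lambda$ and $H$. By Lemma A.1(i), its coverage is at least $1-C_d/q-o(1)$, uniformly over the model. By Lemmas A.1 and A.3, its diameter is $O_p(n^{-1/2})$ at each $P$.

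4. Theorems 4.2 and 4.3 parallel the different behavior of the rotation number near irrational and rational rotations; see Herman (1979) and Matsumoto (2012). The last step in the proof of Theorem 4.3 is of the kind used by van der Vaart (1991) and Hirano and Porter (2012).

**5. Comparison with existing methods.** Consider a $2\times2$ experiment with $\beta\propto(1,\alpha)$ and $0<\alpha<1$. The ordering of the four index values does not depend on $\alpha$. The maximum rank correlation objective is therefore constant over $\alpha\in(0,1)$, and methods that differentiate in $x$ are unavailable. Theorem 4.1 gives a root-$n$ estimator for every $\alpha$. Theorem 4.2 gives an efficient one for every irrational $\alpha$, and Theorem 4.3 rules out a regular one at every rational $\alpha$.

When the index has a continuous distribution, it is nonlattice and Theorem 4.2 applies. The closest earlier result there is that of Tang et al. (2023), who allow censoring and assume smoothness of both unknown functions. We treat uncensored data, require only continuity of $\Lambda$, and use the whole range of the response.

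Our results are asymptotic and, apart from the coverage statement in Remark 3, hold at each fixed $P$. We do not study the computation of $\hat\theta$ and $\mathcal C$ or finite sample performance, and we claim no rate for $\hat\lambda$.

## APPENDIX A: MD ESTIMATOR

**A.1. Assumptions.**

A.1 $d\ge2$, $|X|\le R$ almost surely for some $R<\infty$, and $\operatorname{Var}(X)$ is nonsingular.

A.2 $\theta_o\in\Theta$. The density $f$ is positive and twice continuously differentiable, and $\int\ell^2f<\infty$.

Replacing $Y$ by $\Lambda(Y)$ and $\lambda$ by $\lambda\circ\Lambda^{-1}$ changes none of our statistics. In all proofs we therefore take $\Lambda$ to be the identity. We write $t=t(x)=\beta^\top x$ and $\gamma=\lambda^{-1}$. Functions of $x$ are considered on the ball $|x|\le R$. Constants $C$ may change from line to line, and outer probability is used where needed.

**A.2. Proof of Theorems 2.1 and 4.1.** Define

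$$Z_n(A,y)=\frac1{\sqrt n}\sum_{i=1}^n1_A(X_i)\{1(Y_i\le y)-G(y|X_i)\},$$

$$\Delta(\theta)=\sup_{A\in\mathcal A,\,y}\big|\mu[1_A\{G_\theta(y|\cdot)-G(y|\cdot)\}]\big|.$$

LEMMA A.1. (i) *$E\sup|Z_n|\le C_d$, where $C_d$ depends only on $d$. With probability tending to one uniformly over the model, $D_n(\theta_o)\le\max\{1,\sup|Z_n|\}$.*

(ii) *$\sup_{\theta,A,y}|(\mu_n-\mu)[1_AG_\theta(y|\cdot)]|=O_p(n^{-1/2})$.*

LEMMA A.2. *Let $\theta_n=(b_n,\lambda_n,H_n)$ satisfy $\Delta(\theta_n)\to0$. Then $b_n\to\beta$. On each compact interval, for large $n$, the functions $\gamma_n$ are uniformly bounded and the functions $H_n$ are uniformly bounded away from $0$ and $1$. If the index is nonlattice, then $\lambda_n$ converges locally uniformly to the identity, and $H_n$ and $H_n\circ\lambda_n$ converge uniformly to $F$.*

LEMMA A.3. *There is a constant $C=C(P)$ such that $|b-\beta|\le C\Delta(\theta)$ for all $\theta\in\Theta$.*

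Theorem 2.1 follows from (3) and from Lemma A.2 applied to a constant sequence. By Lemma A.1(i), both $D_n(\theta_o)$ and $D_n(\hat\theta)$ are $O_p(1)$. The triangle inequality gives

$$\sup_{A,y}\big|\mu_n[1_A\{G_{\hat\theta}(y|\cdot)-G(y|\cdot)\}]\big|=O_p(n^{-1/2}).\tag{10}$$

Lemma A.1(ii) then yields $\Delta(\hat\theta)=O_p(n^{-1/2})$. Theorem 4.1 follows from Lemmas A.2 and A.3. $\square$

**A.3. Proofs of Lemmas A.1–A.3.** For a function $v$ of $x$, let $\|v\|_{\mathcal A}$ be the infimum of the total variations of signed measures $\xi$ on $\mathcal A$ with $v=\int1_A\,d\xi(A)$. For every finite signed measure $\sigma$ on the ball,

$$|\sigma[v]|\le\|v\|_{\mathcal A}\sup_{A\in\mathcal A}|\sigma(A)|.\tag{11}$$

A ridge function $\eta(b^\top x)$, with $|b|\le1$, is a mixture of indicators of half-spaces. Its mass is at most $\sup|\eta|$ plus the variation of $\eta$ on $[-R,R]$. For a product of up to three ridge functions, $\|\cdot\|_{\mathcal A}$ is at most the product of these bounds. Note also that $G_\theta(y|x)=\int_0^11\{G_\theta(y|x)>z\}\,dz$ is an average of indicators of half-spaces.

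PROOF OF LEMMA A.1. The expected supremum of the empirical process over a VC class of sets is bounded by a constant depending only on the VC dimension [van der Vaart and Wellner (1996), Theorems 2.6.7 and 2.14.1]. Apply this to the sets $A\times(-\infty,y]$ and to intersections of four half-spaces. With the preceding observation on $G_\theta$, this gives (ii) and the first claim in (i).

For the second claim, condition on the covariates. The class $\mathcal A$ picks out at most $(n+1)^{C}$ subsets of them. For each subset, choose the $n_A-1$ points $y$ at which $\sum_i1_A(X_i)G(y|X_i)$ is an integer. By monotonicity, $\sup_y\sqrt n|Z_n(A,y)|$ exceeds its maximum over these points by at most one. At each point, Hoeffding's inequality bounds the probability that $\sqrt n|Z_n|>\frac12\sqrt{n_A}\log n$ by $2\exp\{-(\log n)^2/2\}$. A union bound finishes the proof. $\square$

PROOF OF LEMMA A.2. It suffices to find, in every subsequence, a further subsequence along which the claims hold. Write $G_n=G_{\theta_n}$. Since $G_n$ and $G$ are averages of indicators of half-spaces, for every $y$ we have

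$$\mu[(G_n-G)^2]=\mu[(G_n-G)G_n]-\mu[(G_n-G)G]\le2\Delta(\theta_n).$$

We may thus assume that $b_n\to b$, and that $G_n(y|x)\to G(y|x)$ for all rational $y$ and all $x$ in a set $\mathcal X$ with $\mu(\mathcal X)=1$. By Pólya's theorem, the convergence is uniform in $y$ for each such $x$.

Let $x,\bar x\in\mathcal X$, and suppose that $\gamma_n(s_n)\to y$. Put $y_n=\gamma_n(s_n+b_n^\top(x-\bar x))$. Then

$$G_n(y_n|x)=H_n(s_n-b_n^\top\bar x)=G_n(\gamma_n(s_n)|\bar x)\to F(y-\beta^\top\bar x).$$

The left side equals $F(y_n-\beta^\top x)+o(1)$, so $y_n\to y+\beta^\top(x-\bar x)$.

Fix $x_0\in\mathcal X$. Since $G_n(\gamma_n(b_n^\top x_0)|x_0)=1/2$, we have $\gamma_n(b_n^\top x_0)\to\beta^\top x_0$. Let $\Gamma$ be the additive group generated by $\mathcal X-\mathcal X$. Induction gives

$$\gamma_n(b_n^\top(x_0+z))\to\beta^\top(x_0+z),\qquad z\in\Gamma.\tag{12}$$

As $\gamma_n$ is increasing, $\beta^\top z>0$ implies $b^\top z\ge0$ for $z\in\Gamma$. By A.1, $\Gamma$ contains $d$ linearly independent vectors, so its directions are dense in the sphere. Hence $b=\beta$.

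The group $\beta^\top\Gamma$ is unbounded in both directions, so (12) bounds $\gamma_n$ on compact sets. The bounds on $H_n$ follow from

$$H_n(e)=G_n(\gamma_n(e+b_n^\top x_0)|x_0)=F(\gamma_n(e+b_n^\top x_0)-\beta^\top x_0)+o(1),$$

which holds uniformly in $e$. In the nonlattice case, $\beta^\top\Gamma$ is dense in $\mathbb R$. Then (12) and monotonicity give $\gamma_n(s)\to s$ locally uniformly. The remaining claims follow from the last display and Pólya's theorem. $\square$

PROOF OF LEMMA A.3. If the lemma fails, there are $\theta_n$ with $|b_n-\beta|>n\Delta(\theta_n)$. Then $\Delta(\theta_n)\to0$, and Lemma A.2 applies. We drop the subscript $n$.

Put $v=(\beta-b)/|\beta-b|$, and use (4) with $\nu=\mu$, $a(x)=v^\top x$, $c(x)=b^\top x$ and the fixed $\Phi$. By (6),

$$(\beta-b)^\top B=|\beta-b|\{\operatorname{Var}(v^\top X)\operatorname{Var}(b^\top X)-\operatorname{Cov}^2(v^\top X,b^\top X)\}.$$

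Since $|v^\top b|=|\beta-b|/2\to0$, the term in braces is bounded away from zero.

The weight vanishes for $|s|>R+1$. For the remaining $s$, Lemma A.2 confines $V=H(s-b^\top x)$ and $V_o=F(\gamma(s)-t)$ to a fixed interval $[\eta,1-\eta]$ with $\eta>0$. Write

$$Q(V)-Q(V_o)=(V-V_o)\,\Xi(V,V_o),\qquad\Xi(u_1,u_2)=\int_0^1Q'(u_2+z(u_1-u_2))\,dz.$$

By A.2, $\Xi$ is twice continuously differentiable. Apply the fundamental theorem of calculus in each argument, starting at $\eta$. This represents $\Xi(V,V_o)$ as a mixture, of bounded mass, of a constant, the indicators $1(V>z_1)$ and $1(V_o>z_2)$, and their products. These indicators define half-spaces in $x$, and $w(\cdot,s)$ is affine with bounded coefficients. Hence $\|w\,\Xi(V,V_o)\|_{\mathcal A}\le C$. By (11), the left side of (7) is at most $C\Delta(\theta)$ in absolute value. This contradicts the choice of $\theta_n$. $\square$

## APPENDIX B: ONE-STEP ESTIMATOR

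**B.1. Assumptions.** In this appendix the index is nonlattice. In addition to A.1 and A.2 we assume the following.

B.1 There are $c_0\in[0,1)$ and $e_0>0$ such that $\ell(e)\ne0$ and $-\ell^2(e)/2\le\ell'(e)\le c_0\ell^2(e)$ for $|e|\ge e_0$.

This covers the normal, logistic, extreme value and all Student laws. Integrability of $f$ forces $\ell<0$ on $[e_0,\infty)$. On that interval, differentiation shows that $f$ and $f\ell^2$ are nonincreasing, that $1/|\ell|$ is 1-Lipschitz, and that

$$(|\ell|/f)'\ge(1-c_0)\ell^2/f,\qquad(f/|\ell|)'\le-(1-c_0)f,\qquad(f|\ell|)'\le-f\ell^2/2.\tag{13}$$

Integrating the last two inequalities gives

$$\int_e^\infty\omega\le C\,\omega(e)/|\ell(e)|\qquad\text{for }\omega=f\text{ and }\omega=f\ell^2,\quad e\ge e_0.\tag{14}$$

The left tail is symmetric. In particular $f$, $f'$ and $f''=f(\ell^2+\ell')$ are bounded.

**B.2. Proof of Theorem 4.2.** Let $\mathcal H=\{g\in L_2(P):E(g|X)=0\}$, and put

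$$\psi_j(x,y)=\int\frac{w_j(x,s)}{f(s-t)}\{1(y\le s)-F(s-t)\}\,ds.$$

LEMMA B.1. *The closed linear span of the $\psi_j$ is the orthogonal complement of $\mathcal T$ in $\mathcal H$. Moreover, $E[S_o\psi_j]=-B_j$.*

For an integer $k$, let $\psi^{(k)}=(\psi_1,\dots,\psi_k)^\top$ and $\mathbf B_k=(B_1,\dots,B_k)$. Put

$$W_k=\mathbf B_k(E[\psi^{(k)}\psi^{(k)\top}]+k^{-1}\mathrm{Id})^{-1},\qquad S_k=-W_k\psi^{(k)},\qquad I_k=W_k\mathbf B_k^\top.$$

LEMMA B.2. *As $k\to\infty$, $S_k\to S$ in $L_2(P)$ and $I_k\to I$. The null space of $I$ is spanned by $\beta$.*

LEMMA B.3. *In probability, $\rho\to0$ and $K\to\infty$. With probability tending to one, $\theta_o$ and $\hat\theta$ belong to $\mathcal C$, and $\|\hat f-f\|_\infty+\|\hat f'-f'\|_\infty\le C\rho^{1/3}$.*

LEMMA B.4. *$\sup_y\mu_n[\{G_{\hat\theta}(y|\cdot)-G(y|\cdot)\}^2]=O_p(n^{-2/3}\log^2n)$.*

We write $O_*(r_n)$ for a quantity that is $O_p(M^Cr_n)$ for some constant $C$, uniformly in indices up to $K$. Since $K\le M$, sums over such indices preserve this order. Also $O_*(\rho^\alpha)=o_p(1)$ for every $\alpha>0$.

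LEMMA B.5. *We have $\sup|\psi_j|=O_*(1)$, $\sup|\hat\psi_j-\psi_j|=O_*(\rho^{1/3})$, $\hat B_j-B_j=O_*(n^{-1/2})$, $P_n[\psi_j]=O_*(n^{-1/2})$ and*

$$P_n[\hat\psi_j]=P_n[\psi_j]-\hat B_j^\top(\beta-\hat b)+O_*(n^{-1/2}\rho^{1/4}).$$

Given the pilot sample, $K$ is fixed and the other observations are i.i.d. Chebyshev's inequality, with a direct bound on the $m$ pilot terms, gives $(P_n-P)[\psi_i\psi_j]=O_*(n^{-1/2})$. The inverse matrices in $\hat W$ and $W_K$ have norm at most $K$. Lemma B.5 therefore shows that $\hat W-W_K$ and $\hat I-I_K$ are $O_*(\rho^{1/3})$, and that

$$\hat W P_n[\hat\psi]=-P_n[S_K]-\hat I(\beta-\hat b)+o_p(n^{-1/2}).\tag{15}$$

Next, $\sqrt nP_n[S_K-S]=o_p(1)$. The pilot terms contribute $O_*(n^{-1/4})+o_p(1)$, which is negligible because $M\le\log n$. The other terms are conditionally centered, and their conditional variance tends to zero by Lemmas B.2 and B.3.

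The symmetric matrix $\hat I$ converges to $I$, which has rank $d-1$, and $\hat I\hat b=0$. With probability tending to one, $\hat I$ thus has rank $d-1$ and $\hat I^+\hat I$ is the projection on $\hat b^\perp$. It follows that $\hat I^+\to I^+$. Since $\hat b^\top(\beta-\hat b)=-|\beta-\hat b|^2/2=O_p(n^{-1})$, equation (15) shows that (8) equals $\beta+I^+P_n[S]+o_p(n^{-1/2})$. As $\beta^\top I^+=0$, scaling to unit length does not affect this expansion.

Finally, the representation of $P$ is unique by Theorem 2.1, so the scores of the paths (9) form a linear space. The components of $I^+S$ lie in its closure. For the score $g$ of any such path, $E[I^+Sg]=I^+I\delta=\delta$, which is the derivative of $\beta_\tau$ at zero. Thus $I^+S$ is the efficient influence function. An estimator that is asymptotically linear with this influence function is regular, and every regular estimator has a limit law with $N(0,I^+)$ as a convolution factor [van der Vaart (1998), Lemma 25.23 and Theorem 25.20]. $\square$

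**B.3. Proofs of Lemmas B.1–B.5.**

PROOF OF LEMMA B.1. Write $e=y-t$. For a function $v(x,y)$, let $v'$ be its derivative in $y$ and put $\mathcal Dv=v'+\ell(e)v$. Every $g\in\mathcal H$ equals $\mathcal Du$, where

$$u(x,y)=\frac1{f(e)}\int_{-\infty}^yg(x,z)f(z-t)\,dz,\qquad\text{and}\qquad E[\psi_jg]=\iint w_ju\,ds\,d\mu.\tag{16}$$

For $g=S_o$ we have $u=-x$, which gives $E[S_o\psi_j]=-B_j$. For the generators of $\mathcal T$ we have $u=h(y)+k(e)$, so $\psi_j\perp\mathcal T$ by (5).

It remains to show that $g\in\mathcal T$ whenever $g\in\mathcal H$ is orthogonal to every $\psi_j$. For a compact interval $J$, let $\mathcal W_J=L_2(\mu;H^1(J))$, with $H^1$ the Sobolev space. By the Cauchy–Schwarz inequality and $u'=g-\ell u$, the function $u$ belongs to every $\mathcal W_J$.

*Step 1: a three-point identity.* Put $U(x,y)=\int_0^yu(x,z)\,dz$. For one of the listed functions $\Phi_j$, define

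$$\begin{aligned}\Omega(x,\bar x)&=\int u(x,s)\{\Phi_j(s+t(\bar x))-\Phi_j(s)\}\,ds\\&=\int\Phi_j'(\sigma)\{U(x,\sigma)-U(x,\sigma-t(\bar x))\}\,d\sigma.\end{aligned}$$

By (16), the kernel $\Omega(x,\bar x)-\Omega(\bar x,x)$ is orthogonal in $L_2(\mu\otimes\mu)$ to $\bar a(x)\bar c(\bar x)$ for all listed $a$ and $c$. By the Cramér–Wold theorem, the centered indicators span a dense subspace of the mean zero functions. The kernel is therefore additive and, being antisymmetric, has the form $\zeta(x)-\zeta(\bar x)$. Its cyclic sum over $(x,x_1,x_2)$ thus vanishes almost everywhere.

The functions $\Phi_j'$ include an approximate identity at every rational point, and $U$ is continuous in $y$. Writing $t_i=t(x_i)$, we conclude that for almost every triple and all $\sigma$,

$$\begin{aligned}U(x,\sigma-t_1)-U(x,\sigma-t_2)={}&U(x_1,\sigma-t)-U(x_2,\sigma-t)\\&+U(x_2,\sigma-t_1)-U(x_1,\sigma-t_2).\end{aligned}\tag{17}$$

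*Step 2: approximation on compact sets.* Let $\mathcal L$ be a continuous linear functional on $\mathcal W_J$ that vanishes on all functions $h(y)+k(e)$ with $h,k\in C_b^\infty$. By approximation, it also vanishes when $h$ and $k$ are only locally in $H^1$. The function $\Psi(\tau)=\mathcal L[U(x,y+\tau)]$ is continuously differentiable, and $\Psi'(0)=\mathcal L[u]$.

Fix $(x_1,x_2)$ and put $\sigma=y+\tau$ in (17). The right side then has the form $h(y)+k(e)$. Hence $t_1-t_2$ is a period of $\Psi$ for almost every $(x_1,x_2)$. The periods form a closed subgroup of $\mathbb R$. Since the index is nonlattice, this subgroup is $\mathbb R$. Thus $\Psi$ is constant and $\mathcal L[u]=0$. By the Hahn–Banach theorem, $u$ is a limit in $\mathcal W_J$ of functions $h(y)+k(e)$ with $h,k\in C_b^\infty$.

*Step 3: a Hardy inequality.* Define

$$\|v\|_f^2=\iint\{(v')^2+\ell^2(e)v^2\}f(e)\,dy\,d\mu,$$

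so that $\|\mathcal Dv\|_{L_2(P)}^2\le2\|v\|_f^2$. We show that $\|u\|_f<\infty$.

Fix $x$, use the coordinate $e$, and put $\kappa^2=\int g^2f$. Since $fu=-\int_e^\infty gf$, the Cauchy–Schwarz inequality and (14) give $(fu)^2|\ell|/f\le C\kappa^2$ on $[e_0,\infty)$. Let $A_z=\int_{e_0}^z\ell^2u^2f$. By (13) and integration by parts,

$$(1-c_0)A_z\le\int_{e_0}^z(fu)^2(|\ell|/f)'\le C\kappa^2+2\kappa A_z^{1/2}.$$

Hence $A_z\le C\kappa^2$ for all $z$. The left tail is handled in the same way, and on $[-e_0,e_0]$ we have $|u|\le C\kappa$. Since $u'=g-\ell u$, integration over $x$ proves the claim.

*Step 4: continuation to the tails.* Let $L$ be large, and put $\zeta=\max\{1,1/|\ell(L)|\}$. Let $\chi(y)=\Phi((y-L-\zeta)/\zeta)$, which rises from $0$ to $1$ on $[L,L+2\zeta]$. Consider the strip $E=[L-3R,L+2\zeta+R]$ in the coordinate $e$. Since $1/|\ell|$ is Lipschitz,

$$1+1/|\ell|\le C\zeta\quad\text{on }E.\tag{18}$$

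Constants in this step do not depend on $L$. Define a cutoff and a strip for the left tail in the same way.

By Step 2, choose $u^\circ=h(y)+k(e)$ within $1/L$ of $u$ in the norm $\|\cdot\|_f$ restricted to the two strips and the interval between them. Let $\epsilon_L$ be $1/L$ plus the norm of $u$ restricted to $|e|\ge L-3R$. By Step 3, $\epsilon_L\to0$.

Write $v_x(e)=u^\circ(x,e+t(x))$. Since the index is not constant, there are two fixed sets of positive $\mu$-measure whose index values are separated by some $p_0>0$. By Markov's inequality, we can choose $x_0$ in the lower set and $x_1$ in the upper set such that, on both strips,

$$\int\{(v_{x_i}')^2+\ell^2v_{x_i}^2\}f\le C\epsilon_L^2,\qquad i=0,1.$$

Put $p=t(x_1)-t(x_0)\in[p_0,2R]$. Then

$$k(e)-k(e-p)=v_{x_0}(e)-v_{x_1}(e-p).\tag{19}$$

We describe the modification of the right tail. Let $\chi_l(y)=\chi(y-(l-1)p)-\chi(y-lp)$, and define

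$$\tilde h(y)=(1-\chi(y))h(y)+\sum_{l\ge1}\chi_l(y)h(y-lp).$$

Define $\tilde k$ from $k$ by the same formula. These functions are smooth, agree with $h$ and $k$ to the left of $L$, and are periodic far to the right. Summation by parts and (19) give

$$\begin{aligned}\tilde h(y)+\tilde k(e)={}&(1-\chi(y))u^\circ(x,y)+\sum_{l\ge1}\chi_l(y)v_x(e-lp)\\&+\sum_{l\ge0}\{\chi(y-lp)-\chi(e-lp)\}\{v_{x_0}(e-lp)-v_{x_1}(e-(l+1)p)\}.\end{aligned}$$

Each term in the two sums is a coefficient times $v(e-lp)$, where $l\ge0$ and $v$ is one of $v_x,v_{x_0},v_{x_1}$. The coefficient is $O(1/\zeta)$, its derivative is $O(1/\zeta^2)$, and it vanishes unless $e-lp\in E$. For each $e$, at most $C\zeta$ terms are nonzero. Let $T$ be the total of the two sums. By the Cauchy–Schwarz inequality and (18),

$$T^2\le\frac C\zeta\sum_{v,l}(1_Ev^2)(e-lp),\qquad(T')^2\le\frac C\zeta\sum_{v,l}\big(1_E\{(v')^2+\ell^2v^2\}\big)(e-lp).$$

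For $\omega=f$ or $\omega=f\ell^2$, monotonicity, (14) and (18) imply that $\sum_{l\ge0}\omega(e+lp)\le C\zeta\,\omega(e)$ on $E$. Integrating the two bounds against $f\ell^2$ and $f$, respectively, gives $\|T\|_f\le C\epsilon_L$.

Make the mirror image modification in the left tail, with cutoff $\chi_-$. The resulting $\tilde h$ and $\tilde k$ lie in $C_b^\infty$. The difference $\tilde h(y)+\tilde k(e)-u$ is the sum of the two terms of type $T$ and

$$(1-\chi-\chi_-)(u^\circ-u)-(\chi+\chi_-)u.$$

By (18), the derivatives of the cutoffs are bounded by $C|\ell(e)|$. This last term therefore also has norm at most $C\epsilon_L$. Hence $\mathcal D\{\tilde h(y)+\tilde k(e)\}\to g$ in $L_2(P)$ as $L\to\infty$, and $g\in\mathcal T$. $\square$

PROOF OF LEMMA B.2. Let $g$ be a component of $S_o$. The corresponding component of $S_k$ is $q^\top\psi^{(k)}$, where $q$ minimizes $E[(g-q^\top\psi^{(k)})^2]+|q|^2/k$. Comparison with fixed finite combinations shows that this minimum converges to the squared distance from $g$ to the closed span of the $\psi_j$. Thus $q^\top\psi^{(k)}$ converges to the projection of $g$ on that span. By Lemma B.1, $S_k\to S$, and so $I_k=E[S_kS_o^\top]\to I$.

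Lemma B.1 also shows that $v^\top S=0$ if and only if $v^\top B_j=0$ for all $j$. This holds for $v=\beta$. Suppose it holds for some nonzero $v\perp\beta$. Expression (6) is bilinear and continuous in $(a,c)\in L_2(\mu)^2$, so $v^\top B=0$ for all $a$ and $c$. Taking $a=v^\top x$ and $c=\beta^\top x$ makes the covariance matrix of $(v^\top X,\beta^\top X)$ singular, contrary to A.1. $\square$

PROOF OF LEMMA B.3. By Lemma A.1, the supremum in the definition of $\mathcal C$ differs from $\Delta(\theta)$ by $O_p(m^{-1/2})$, uniformly in $\theta$. Hence $\theta_o,\hat\theta\in\mathcal C$ with probability tending to one, and $\sup_{\mathcal C}\Delta=o_p(1)$. Lemma A.2 gives $\rho\to0$.

When $\theta_o\in\mathcal C$, the selected error distribution is uniformly within $\rho$ of $F$. With bandwidth $\eta=\rho^{1/3}$, the errors of $\hat f$ and $\hat f'$ are at most $C(\rho/\eta+\eta)$ and $C(\rho/\eta^2+\eta)$, because $f'$ and $f''$ are bounded. Finally, $K\to\infty$ because $f$ is positive and $M\to\infty$. $\square$

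PROOF OF LEMMA B.4. Fix $y$. Both $G_{\hat\theta}(y|x)$ and $F(y-\hat b^\top x)$ are monotone in $\hat b^\top x$. Split the line into at most $Cn^{1/3}$ intervals on each of which both vary by at most $n^{-1/3}$. The corresponding slabs $A$ belong to $\mathcal A$.

By Theorem 4.1, $F(y-\hat b^\top x)-G(y|x)=O_p(n^{-1/2})$ uniformly. Hence $r=G_{\hat\theta}-G$ differs on each slab from its sample average $\bar r_A$ by $O_p(n^{-1/3})$, uniformly. The definition of $D_n$ gives

$$n_A\bar r_A^2\le\{D_n(\hat\theta)+D_n(\theta_o)\}^2\log^2n.$$

Summing over the slabs and dividing by $n$ proves the bound, uniformly in $y$. $\square$

PROOF OF LEMMA B.5. We work on the event in Lemma B.3, with $\rho$ small and $K\ge2R+1$. Then $f\ge1/(2M)$ on $[-2K,2K]$. All weights are bounded by $2$ and vanish unless $s\in J=[-K-R,K+R]$. The bounds below are uniform in $s\in J$, and integration over $J$ preserves $O_*$.

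Let $\gamma=\hat\lambda^{-1}$. Both $\hat H$ and $\hat H\circ\hat\lambda$ are within $\rho$ of $F$, so $|F(\gamma(s))-F(s)|\le2\rho$. It follows that

$$|\gamma(s)-s|\le4M\rho.\tag{20}$$

Similarly, with $V$ and $V_o$ as in (7) for $\theta=\hat\theta$, both $Q(V)$ and $Q(V_o)$ lie in $[-2K,2K]$. Since $Q''=-(f'/f^3)\circ Q$, the difference $r=V-V_o$ satisfies

$$Q(V)-Q(V_o)=r/f(\gamma(s)-t)+O(M^3r^2).\tag{21}$$

Define the following functions of $x$:

$$\hat v_s=\frac{\hat w_j(x,s)}{\hat f(s-\hat b^\top x)},\qquad v_s^\circ=\frac{\hat w_j(x,s)}{f(\gamma(s)-t)},\qquad v_s=\frac{w_j(x,s)}{f(s-t)}.$$

We claim that

$$\|v_s\|_{\mathcal A}=O_*(1),\qquad\|\hat v_s-v_s^\circ\|_{\mathcal A}+\|\hat v_s-v_s\|_{\mathcal A}=O_*(\rho^{1/3}).\tag{22}$$

The weights are combinations of $1$, $a_j$ and $c_j$ with bounded coefficients. The coefficients of $\hat w_j-w_j$ are $O_*(n^{-1/2})$, by (11), the VC bound, Theorem 4.1 and $|\Phi_j'|\le K$. This also gives the bound on $\hat B_j-B_j$. For $s^*\in\{s,\gamma(s)\}$, put $b_z=\beta+z(\hat b-\beta)$ and write

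$$\begin{aligned}\frac1{\hat f(s-\hat b^\top x)}-\frac1{f(s^*-t)}={}&\Big\{\frac1{\hat f(s-\hat b^\top x)}-\frac1{f(s^*-\hat b^\top x)}\Big\}\\&+(\beta-\hat b)^\top x\int_0^1(1/f)'(s^*-b_z^\top x)\,dz.\end{aligned}$$

The first two derivatives of $1/f$ are $O(M^3)$ on $[-2K,2K]$. By Lemma B.3 and (20), the term in braces is thus a ridge function of mass $O_*(\rho^{1/3})$. The second term is a mixture of products of two ridge functions, with mass $O_*(n^{-1/2})$. Multiplication by the weight adds at most one half-space. This proves (22).

The bounds on $\sup|\psi_j|$ and $\sup|\hat\psi_j-\psi_j|$ follow from (20), (22) and $|V-F(s-t)|\le\rho+C|\hat b-\beta|$.

Let $Z_n[v,y]$ denote $Z_n(A,y)$ with $v$ in place of $1_A$. Then

$$P_n[\psi_j]=n^{-1/2}\int_JZ_n[v_s,s]\,ds,$$

which is $O_*(n^{-1/2})$ by (11). Likewise,

$$P_n[\hat\psi_j]=n^{-1/2}\int_JZ_n[\hat v_s,\gamma(s)]\,ds-\int_J\mu_n[\hat v_sr]\,ds.\tag{23}$$

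Consider the second integral in (23). By (10), (11) and (22), replacing $\hat v_s$ by $v_s^\circ$ changes it by $O_*(n^{-1/2}\rho^{1/3})$. By (21), Lemma B.4 and identity (7) with $\nu=\mu_n$,

$$\int_J\mu_n[v_s^\circ r]\,ds=\hat B_j^\top(\beta-\hat b)+O_*(n^{-2/3}\log^2n).$$

Since $\rho\ge n^{-1/20}$, both errors are $O_*(n^{-1/2}\rho^{1/4})$.

In the first integral of (23), replacing $\hat v_s$ by $v_s$ costs $O_*(\rho^{1/3})$, by (22) and Lemma A.1(i). To replace $\gamma(s)$ by $s$, we use Corollary 5.1 of Chernozhukov, Chetverikov and Kato (2014). For a uniformly bounded class with polynomial uniform covering numbers and variances at most $\sigma^2$, it bounds the expected supremum of the empirical process by

$$C\{\sigma\sqrt{\log(C/\sigma)}+n^{-1/2}\log(C/\sigma)\}.$$

The summands of $Z_n(A,y)-Z_n(A,\bar y)$ form such a class, because translates of a monotone function form a VC-subgraph class. Their variances are at most $\|f\|_\infty|y-\bar y|$. Hence, for nonrandom $\eta\in[n^{-1/2},1]$,

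$$E\sup_{A,\ |y-\bar y|\le\eta}|Z_n(A,y)-Z_n(A,\bar y)|\le C\eta^{1/4}.$$

Apply this conditionally on the pilot sample, with $\eta=4M\rho$. The pilot terms themselves contribute at most $2n^{-1/4}$. By (11), (20) and (22), we get $Z_n[v_s,\gamma(s)]-Z_n[v_s,s]=O_*(\rho^{1/4})$. Substitution in (23) completes the proof. $\square$

## APPENDIX C: LATTICE INDEX

PROOF OF THEOREM 4.3. Fix a unit vector $\delta\perp\beta$. For $|z|<1$, the error density $f_z$ in representation (3) satisfies A.2, since $\sigma_z$ is smooth and $\sigma_z'$, $1/\sigma_z'$ and $\sigma_z''$ are bounded. Start from this representation, and take the path (9) with $h=k=a=0$ and direction $\sqrt{1-z^2}\,\delta$.

For $\mu$-almost all $x$, we have $f_z(\sigma_z(y)-t)\sigma_z'(y)=f(y-t)$. By (2), the derivative of the conditional distribution function along the path is therefore

$$-\sqrt{1-z^2}\,\delta^\top x\,\frac{f(y-t)}{\sigma_z'(y)}=-\delta^\top x\,f(y-t)\big[1+z\cos\{2\pi(y-t_0)/p\}\big].$$

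So the score is $g_0+zg_1$, where

$$g_0=-\delta^\top x\,\ell(y-t),\qquad g_1=-\delta^\top x\,\frac{\partial_y\big[f(y-t)\cos\{2\pi(y-t_0)/p\}\big]}{f(y-t)}.$$

Both functions are centered and square integrable. The score is linear in $z$, whereas the derivative of $\delta^\top\beta_\tau$ is $\sqrt{1-z^2}$.

Suppose that $\beta_n^*$ is regular. Along a subsequence, $\sqrt n\,(\delta^\top(\beta_n^*-\beta),P_n[g_0],P_n[g_1])$ converges in law under $P$ to some $(T,N_0,N_1)$, where $(N_0,N_1)$ is normal. Local asymptotic normality, Le Cam's third lemma [van der Vaart (1998), Theorem 6.6] and regularity give, for all real $\xi$ and $|z|<1$,

$$E\exp\Big\{i\xi T+N_0+zN_1-\tfrac12P[(g_0+zg_1)^2]\Big\}=e^{i\xi\sqrt{1-z^2}}\,Ee^{i\xi T}.$$

The left side is an entire function of $z$. Choose $\xi\ne0$ so small that $Ee^{i\xi T}\ne0$. The derivative of the right side is then unbounded as $z\uparrow1$, which is a contradiction. $\square$
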